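\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^{n-1}}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\cp}{\mathop{\rm cap}}
\newcommand{\Cut}{{\cal C}}
\newcommand{\T}{{\cal T}}
\newcommand{\qed}{\hfill$\Box$\vglue2mm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{The Wiener test for the Lam\'e and Stokes systems in
star-shaped domains in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for the Lam\'e system in a domain
of $\R^n$, $n\ge3$, which is locally star-shaped with respect to a
boundary point. For every Poisson ratio $\nu<1/2$ we prove that
solutions vanish at this point in the mean if and only if the
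classical Wiener integral diverges. The same holds for the Stokes
system under a solvability condition for the divergence equation. As
applications we obtain the integral test for the tip of a spine, and
the weak maximum principle outside an arbitrary convex body, for both
systems and in any dimension.
\end{abstract}

\section{Introduction}

This paper is concerned with the behavior, at a single boundary
point, of solutions of the problem
\begin{equation}\label{sys}
-\Delta u+\nabla p=f,\qquad \dv u+(1-2\nu)p=0\quad\mbox{in }D,\qquad
u\big|_{\partial D}=0.
\end{equation}
Here $D\subset\R^n$, $n\ge3$, is a bounded open set and $\nu\le1/2$
is the Poisson ratio. The values $\nu<1/2$ give the Lam\'e system and
$\nu=1/2$ gives the Stokes system. We write $K=\R^n\setminus D$,
place the boundary point at the origin, and extend the energy
solution $u$ by zero to $K$.

\begin{definition}\label{dreg}
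The point $0\in\partial D$ is regular for (\ref{sys}) if for every
$f\in C_0^\infty(D)$
$$\rho^{-n}\int_{B_\rho}|u|^2dx\to0\qquad\mbox{as }\rho\to0.$$
\end{definition}

By interior estimates, $u(x)$ then tends to zero as $x\to0$
nontangentially. For the Laplace equation this is the classical
notion of regularity, because $|u|$ is subharmonic near the origin.
In that case Wiener \cite{W} proved that the origin is regular
precisely when
\begin{equation}\label{wiener}
\int_0^1\frac{\cp(K\cap\overline{B_\rho})}{\rho^{n-1}}\,d\rho=\infty,
\end{equation}
where $\cp$ is the Newtonian capacity. Littman, Stampacchia and
Weinberger \cite{LSW} extended the test to scalar divergence form
equations.

Both proofs depend on the maximum principle, and it is natural to ask
what remains of the test without it; see the survey \cite{M3}.
Maz'ya \cite{M1} showed that, for higher order equations, the maximum
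principle can be replaced by positivity of the operator with its
fundamental solution as a weight. Luo and Maz'ya \cite{LM} applied
this method to the three-dimensional Lam\'e system. They proved that
(\ref{wiener}) implies continuity at the origin, in an arbitrary
domain, when $(1-2\nu)^{-1}$ lies between approximately $-0.19$ and
$1.52$. For $\nu\le1/2$ this means $\nu<0.17$, approximately. They
also showed that the weighted positivity fails for some elastic
constants, so their method cannot cover all of them.

For the remaining Poisson ratios, for the Stokes system, and in
dimensions $n\ge4$, the regularity results we know of concern
boundaries where (\ref{wiener}) holds automatically. H\"older
continuity in three-dimensional Lipschitz domains is due to Dahlberg
and Kenig \cite{DK} and Shen \cite{Sh1}. Conical points were treated
by Maz'ya and Plamenevskii \cite{MP} for $n=3$ and by Dindo\v s and
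Maz'ya \cite{DM} for all $n$.

We study domains that are {\it star-shaped at the origin}, that is,
for some $R>0$
\begin{equation}\label{star}
sx\in D\qquad\mbox{whenever }x\in D\cap B_R,\quad 0<s\le1.
\end{equation}
No smoothness is assumed. The class contains cones with arbitrary
cross-section, Lebesgue's spine, bundles of spines and cuspidal
cracks, and the integral (\ref{wiener}) may converge or diverge.

Our main result, Theorem \ref{main}, says that in such a domain
(\ref{wiener}) is {\it necessary and sufficient} for regularity, for
{\it every} $\nu<1/2$ and {\it every} $n\ge3$. It also gives a rate of
decay in terms of the Wiener integral. The theorem holds for the
Stokes system as well, provided the divergence equation is uniformly
solvable near the origin:
\begin{itemize}
\item[(D)] There is $A$ such that for all small $\rho$ and all
$\varphi\in L^2(D\cap B_\rho)$ with zero integral (extended by zero),
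some $v\in H^1_0(D\cap B_{2\rho})$ satisfies $\dv v=\varphi$ and
$\|\nabla v\|_{L^2}\le A\|\varphi\|_{L^2}$.
\end{itemize}

The proof rests on a weighted inequality that holds for all
$\nu\le1/2$. In it, multiplication by the fundamental matrix is
replaced by an operator that averages along rays. The pressure is
eliminated through the equation for $x\cdot u$, and positivity comes
from the Poincar\'e inequality on the sphere. These two devices are
taken from the study of homogeneous solutions in cones in \cite{MP}
and \cite{DM}. The inequality gives a H\"older estimate, with
constants depending on $n$ only, at every point about which the {\it
complement} $K$ is star-shaped. This covers the tangent cones of the
domains (\ref{star}).

The same estimate applies at all boundary points of a convex
obstacle. We deduce that the exterior Dirichlet problem for a convex
body is solvable in $L^p$ for $2\le p\le\infty$. For $n\ge4$ the
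general theory for Lipschitz domains \cite{Sh2}, \cite{Ki} reaches
only $p<2(n-1)/(n-3)+\varepsilon$.

Two limitations should be stated. We do not settle the Wiener problem
for arbitrary open sets. Also, under (\ref{star}) alone we obtain
convergence in the mean and nontangentially. Unrestricted pointwise
convergence is proved for spines with a regular profile.

Section 2 contains the weighted inequality. In section 3 we estimate
solutions near a star-shaped complement, and in section 4 we state
and prove the Wiener test. Section 5 is devoted to spines and convex
obstacles.

\section{A weighted inequality for the Lam\'e and Stokes systems}

Put $\kappa=1-2\nu\ge0$ and $\beta=1+2\kappa$. We write $r=|x|$,
$\omega=x/r$, $u_r=u\cdot\omega$, $u_\omega=u-u_r\omega$ and
$(\nabla u)_{ik}=\partial_ku_i$. Let
$$q(u)=|\nabla u|^2+\kappa^{-1}(\dv u)^2,\qquad
a(u,v)=\int\left(\nabla u:\nabla v+\kappa^{-1}\dv u\,\dv v\right)dx.$$
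When $\kappa=0$, the terms with $\kappa^{-1}$ are omitted and $q$,
$a$ are applied only to divergence free fields.

For an open set $G$, let $H(G)$ be the space of vector fields in
$H^1_0(G)$, with inner product $a$. For a ball $B$, let $X(B)$ be the
closed subspace of fields in $H^1(B)$ that vanish quasi-everywhere on
$K\cap B$. When $\kappa=0$ the fields in both spaces are required to
be divergence free. Recall that $v\in H^1(\R^n)$ belongs to
$H^1_0(G)$ if and only if it vanishes quasi-everywhere outside $G$
\cite[Chapter 9]{AH}.

The energy solution of (\ref{sys}) is the field $u\in H(D)$ with
$a(u,v)=\int f\cdot v\,dx$ for all $v\in H(D)$. A field $u\in X(B)$
is called a {\it local solution in $B$} if $a(u,v)=0$ for all $v\in
H(D\cap B)$. Local solutions are biharmonic in $D\cap B$. In sections
2 and 3 the constants $C,c>0$ depend only on $n$.

For $b\ge1$ consider the average along rays
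$$R_bu(x)=\int_0^1s^{b-1}u(sx)\,ds,\qquad\mbox{so that}\quad
(r\partial_r+b)R_bu=u.$$
For a smooth radial function $\chi$ that is constant near the origin,
define
\begin{equation}\label{cut}
\Cut_\chi u=\chi u+r\chi'(r)\,(R_{n-1}u)_\omega.
\end{equation}
For divergence free $u$ this amounts to multiplying by $\chi$ the
potential given by Poincar\'e's homotopy formula.

\begin{lemma}\label{lcut}
Let $\chi$ have compact support in $B_\rho$, be constant on
$B_{\rho/4}$, and satisfy $|\chi|+\rho|\chi'|+\rho^2|\chi''|\le L$.
Then for $u\in H^1(B_\rho)$
\begin{eqnarray}
\dv\Cut_\chi u&=&\chi\dv u+r\chi'\,R_n(\dv u),\label{divcut}\\
\int q(\Cut_\chi u)\,dx&\le&
CL^2\int_{B_\rho}\left(q(u)+\rho^{-2}|u|^2\right)dx.\label{estcut}
\end{eqnarray}
If $K\cap B_\rho$ is star-shaped with respect to $0$ and $u\in
X(B_\rho)$, then $\Cut_\chi u\in H(D\cap B_\rho)$.
\end{lemma}

\noindent{\it Proof.} By Minkowski's inequality $R_b$ is bounded on
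$L^2(B_\rho)$ for $b>n/2$. Since $\nabla R_{n-1}u=R_n\nabla u$, the
field $w=R_{n-1}u$ is a convergent $H^1(B_\rho)$-valued integral. We
have
$$\dv(w_r\omega)=\partial_rw_r+(n-1)w_r/r=u_r/r,$$
and therefore $\dv w_\omega=R_n(\dv u)-u_r/r$. This gives
(\ref{divcut}), and (\ref{estcut}) follows. If $K\cap B_\rho$ is
star-shaped, each of the fields $u(s\,\cdot)$, $0<s\le1$, vanishes on
$K\cap B_\rho$, and hence so does $w$.\qed

Our substitute for the fundamental matrix is the operator
\begin{equation}\label{defT}
\T u=r^{2-n}\big(u+(n-2)z\,\omega\big),\qquad z=R_\beta u_r.
\end{equation}
As $\dv(r^{2-n}z\omega)=r^{1-n}(r\partial_rz+z)=r^{1-n}(u_r-2\kappa
z)$, we have
\begin{equation}\label{divT}
\dv\T u=r^{1-n}\big(r\dv u-2(n-2)\kappa z\big).
\end{equation}
In particular, for $\kappa=0$ the operator $\T$ preserves divergence
free fields.

\begin{theorem}\label{tpos}
Let $\nu\le1/2$ and let $u\in H^1(\R^n)$ have compact support in
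$\R^n\setminus\{0\}$, with $\dv u=0$ if $\nu=1/2$. Then
\begin{equation}\label{pos}
a(u,\T u)\ge\frac12\int q(u)\,r^{2-n}dx.
\end{equation}
\end{theorem}

\noindent{\it Proof.} Both sides are continuous in $H^1$ on fields
supported in a fixed annulus, so by mollification we may assume that
$u$ is smooth. Let $p=-\kappa^{-1}\dv u$, or $p=0$ if $\kappa=0$, and
let $f=-\Delta u+\nabla p$. Then $a(u,\T u)=\int f\cdot\T u\,dx$. We
use the variables $t=\log r$ and $\omega$, and write $P=rp$. Double
integrals are taken over $\R\times\Sp$ with respect to $dt\,d\omega$.

The weight $r^{2-n}$ is harmonic on the support of $u$, hence
\begin{equation}\label{p1}
\int f\cdot u\,r^{2-n}dx=\int q(u)\,r^{2-n}dx+(n-2)\iint Pu_r.
\end{equation}
Next, $x\cdot f=-\Delta(ru_r)+2\dv u+r\partial_rp$, which reads
$$r^2f_r=-\big(\Delta_{\Sp}+(\partial_t+1)(\partial_t+n-1)\big)u_r
+(\partial_t-\beta)P.$$
Multiply this by $z$ and substitute $u_r=(\partial_t+\beta)z$. The
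function $z$ vanishes near $t=-\infty$ and decays like $e^{-\beta t}$
at $+\infty$. Thus the terms that are quadratic in $z$ and of odd
order in $\partial_t$ integrate to zero, and
\begin{eqnarray}
\int f_rz\,r^{2-n}dx&=&\iint\Big(\beta|\nabla_\omega z|^2
-\beta(n-1)z^2+(n+\beta)(\partial_tz)^2\Big)\nonumber\\
&&-\iint Pu_r.\label{p2}
\end{eqnarray}
When $n-2$ times (\ref{p2}) is added to (\ref{p1}), the terms with
$Pu_r$ cancel. Let $\bar z(t)$ be the mean of $z$ over $\Sp$. The
first nonzero eigenvalue of $-\Delta_{\Sp}$ is $n-1$, so
\begin{equation}\label{p3}
a(u,\T u)\ge\int q(u)\,r^{2-n}dx-(n-2)(n-1)\beta\iint\bar z^2.
\end{equation}
The spherical mean of $r\dv u$ equals
$(\partial_t+n-1)(\partial_t+\beta)\bar z$. By Plancherel's theorem
in $t$,
$$(n-1)^2\beta^2\iint\bar z^2\le\int(\dv u)^2\,r^{2-n}dx.$$
If $\kappa=0$, the last term in (\ref{p3}) therefore vanishes. If
$\kappa>0$, it is at most $(2\kappa)^{-1}\int(\dv u)^2r^{2-n}dx$,
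because $\beta>2\kappa$. This proves (\ref{pos}).\qed

\section{Estimates near a star-shaped complement}

We begin with notation and two lemmas that are valid for any closed
set $K$. Let $B^j=B_{2^{-j}}$. Fix a radial $\eta\in C_0^\infty(B_1)$
with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$, and put
$\eta_j(x)=\eta(2^jx)$. Define
\begin{eqnarray*}
&&\gamma_j=2^{j(n-2)}\cp(K\cap\overline{B^j}),\qquad
E_j(u)=2^{j(n-2)}\int_{B^j}q(u)\,dx,\\
&&N_j(u)=\Big(E_j(u)+2^{jn}\int_{B^j}|u|^2dx\Big)^{1/2}.
\end{eqnarray*}
We omit the argument $u$ when no confusion can arise. Clearly
$\gamma_j\le C$ and $N_{j+1}\le CN_j$, and (\ref{wiener}) is
equivalent to $\sum\gamma_j=\infty$. Maz'ya's capacitary Poincar\'e
inequality \cite[Chapter 14]{M2} gives
\begin{equation}\label{maz}
\gamma_jN_j^2\le CE_j\qquad\mbox{for }u\in X(B^{j-1}).
\end{equation}
As in \cite{M1}, this turns a weighted energy bound into decay.

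\begin{lemma}\label{liter}
Let $u\in X(B^l)$ and suppose that
\begin{equation}\label{hyp}
\sum_{i\ge j}E_i+\sup_{i\ge j}N_i^2\le MN_j^2\qquad
\mbox{for all }j\ge l.
\end{equation}
Then, with $C_M,c_M>0$ depending only on $n$ and $M$,
$$N_k\le C_MN_l\exp\Big(-c_M\sum_{l<j\le k}\gamma_j\Big),\qquad
k\ge l.$$
\end{lemma}

\noindent{\it Proof.} For $l\le i<k$, (\ref{maz}) and (\ref{hyp})
give
$$N_k^2\sum_{i<j\le k}\gamma_j\le M\sum_{i<j\le k}\gamma_jN_j^2
\le CM^2N_i^2.$$
Hence $N_k\le N_i/2$ as soon as the sum on the left reaches $4CM^2$.
Split the indices into consecutive minimal blocks with this property.
The sum over each block is bounded, and on the last, incomplete block
we use (\ref{hyp}).\qed

To a radial function $W$ we associate the matrix
$$Z_W=\zeta_WI-\beta^{-1}rW'\,\omega\otimes\omega,\qquad
\zeta_W=\beta^{-1}\big((n-1+2\kappa)W+rW'\big).$$
For a constant vector $e$, (\ref{cut}) and (\ref{divcut}) show that
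\begin{equation}\label{Z}
Z_We=\beta^{-1}\big((n-1)\Cut_We+2\kappa We\big),\qquad
\dv(Z_We)=\frac{2\kappa}\beta\,e\cdot\nabla W.
\end{equation}
For $W=r^{2-n}$ we have $\zeta_W=W$, and $Z_W$ is a multiple of the
fundamental matrix. We shall use the dyadic pieces
$W_j=(\eta_j-\eta_{j+1})r^{2-n}$.

\begin{lemma}\label{lmean}
There are linear maps $b_j$ from vector fields in $L^2(B^j)$ to
$\R^n$ such that $b_j(e)=e$ for constant $e$, $|b_j(u)|^2\le
C2^{jn}\int_{B^j}|u|^2dx$, and
\begin{equation}\label{mean}
a(u,Z_{W_j}e)=\mu\,e\cdot\big(b_{j+1}(u)-b_j(u)\big),
\end{equation}
where $\mu=(n-2)(1+1/\beta)|\Sp|$. Moreover, writing $b_j=b_j(u)$,
\begin{equation}\label{poin}
N_j(u-b_j)^2+|b_{j+1}-b_j|^2\le CE_j(u).
\end{equation}
\end{lemma}

\noindent{\it Proof.} Take $W=(1-\eta_j)r^{2-n}$ and put
$$g_j^e=-\Delta(Z_We)-\frac2\beta\nabla(e\cdot\nabla W).$$
A direct computation shows that $g_j^e=0$ where $W=r^{2-n}$. So
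$g_j^e$ is supported in $B^j$, and $|g_j^e|\le C2^{jn}|e|$. By the
divergence theorem,
$$\int g_j^e\,dx=\frac{n-2}\beta\int_{\Sp}
\big(\beta e+n(e\cdot\omega)\omega\big)\,d\omega=\mu e.$$
Define $b_j$ by $\mu\,e\cdot b_j(u)=\int u\cdot g_j^e\,dx$.
Integration by parts and (\ref{Z}) give (\ref{mean}), and
(\ref{poin}) follows from the Poincar\'e inequality.\qed

\begin{theorem}\label{tcomp}
Let $\nu\le1/2$ and let $K\cap B_1$ be star-shaped with respect to
the origin. Then every local solution in $B_1$ satisfies
\begin{equation}\label{holder}
N_k\le CN_0\exp(-c\gamma_1k),\qquad k\ge0,
\end{equation}
where $C$ and $c$ depend only on $n$.
\end{theorem}

\noindent{\it Proof.} We first show that
\begin{equation}\label{kato0}
\sum_{j\ge0}E_j\le CN_0^2.
\end{equation}
By Lemma \ref{lcut} the field $\tilde u=\Cut_\eta u$ lies in $H(D\cap
B_1)$, coincides with $u$ on $B^1$, and satisfies $a(\tilde u,\tilde
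u)\le CN_0^2$. Let $u_\varepsilon$ be the orthogonal projection of
$\tilde u$ onto
$$H_\varepsilon=H\big((D\cap B_1)\setminus\overline{B_\varepsilon}\big).$$
The fields $\tilde u-\Cut_{\eta_j}\tilde u$ belong to $H(D\cap B_1)$
and vanish near the origin. They converge to $\tilde u$ by
(\ref{estcut}) and Hardy's inequality. Consequently
$u_\varepsilon\to\tilde u$ as $\varepsilon\to0$.

Let $V=\T u_\varepsilon$ and $I_\varepsilon=\int
q(u_\varepsilon)r^{2-n}dx<\infty$. Since $K\cap B_1$ is star-shaped,
$V$ belongs to $X(B_1)$, and it vanishes on $B_\varepsilon$. Hence
$\Cut_{\eta_1}V\in H_\varepsilon$. This field is supported in $B^1$,
so
$$a(u_\varepsilon,\Cut_{\eta_1}V)=a(\tilde u,\Cut_{\eta_1}V)
=a(u,\Cut_{\eta_1}V)=0.$$
With $\tilde V=V-\Cut_{\eta_1}V$, Theorem \ref{tpos} now yields
\begin{equation}\label{k1}
I_\varepsilon\le2a(u_\varepsilon,\tilde V)\le
CN_0\Big(\int_{B_1}q(\tilde V)\,dx\Big)^{1/2}.
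\end{equation}

Write $V=r^{2-n}Y$ and $\dv V=r^{1-n}y$, where $Y$ and $y$ are read
off from (\ref{defT}) and (\ref{divT}). Then
\begin{eqnarray*}
\tilde V&=&r^{2-n}\big((1-\eta_1)Y-r\eta_1'(R_1Y)_\omega\big),\\
\dv\tilde V&=&r^{1-n}\big((1-\eta_1)y-r\eta_1'R_1y\big),
\end{eqnarray*}
and both vanish on $B^2$. Consider the norm
$\|\varphi\|_*^2=\int_{B_1}|\varphi|^2r^{1-n}dx$. In this norm
$\|R_b\|\le(b-1/2)^{-1}\le2/b$, and $R_b$ commutes with $r\nabla$.
Hardy's inequality on rays gives
$\|u_\varepsilon\|_*\le2\|r\nabla u_\varepsilon\|_*\le
2I_\varepsilon^{1/2}$. Since $\kappa\le\beta^2$, we conclude that
$$\|Y\|_*^2+\|r\nabla Y\|_*^2+\kappa^{-1}\|y\|_*^2\le CI_\varepsilon,$$
and the same holds for $R_1Y$ and $R_1y$. Thus $\int_{B_1}q(\tilde
V)\,dx\le CI_\varepsilon$, and (\ref{k1}) gives $I_\varepsilon\le
CN_0^2$. Letting $\varepsilon\to0$ we get
$\int_{B^1}q(u)r^{2-n}dx\le CN_0^2$, which implies (\ref{kato0}).

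Next we bound the means $b_j$. Put
$$F_jw=\beta^{-1}\big((n-1)\Cut_{W_j}w+2\kappa W_jw\big).$$
By Lemma \ref{lcut} we have $a(u,F_ju)=0$, and by (\ref{Z}) we have
$F_jb_j=Z_{W_j}b_j$. Using (\ref{mean}), (\ref{estcut}) and
(\ref{poin}) we find
$$\mu\,|b_j\cdot(b_{j+1}-b_j)|=|a(u,F_j(u-b_j))|\le CE_j.$$
Hence $\big||b_{j+1}|^2-|b_j|^2\big|\le CE_j$. Summation and
(\ref{kato0}) give
$$N_k^2\le C(|b_k|^2+E_k)\le CN_0^2.$$
After rescaling, this and (\ref{kato0}) show that (\ref{hyp}) holds
with $M=M(n)$. Finally,
$K\cap\overline{B^{j+1}}\supset\frac12(K\cap\overline{B^j})$ for
$j\ge1$, so $\gamma_j\ge\gamma_1$. Lemma \ref{liter} gives
(\ref{holder}).\qed

\section{The Wiener test}

We turn to domains satisfying (\ref{star}). After a dilation we may
assume that $R=1$ and, if $\nu=1/2$, that (D) holds for all
$\rho\le1/2$. From now on constants may depend on $n$, $\nu$ and $D$,
but not on the solution or on the indices. We say that $u$ has the
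{\it mean limit} $u(0)$ if $\rho^{-n}\int_{B_\rho}|u-u(0)|^2dx\to0$.

\begin{theorem}\label{main}
Let $n\ge3$ and let the bounded open set $D$ be star-shaped at
$0\in\partial D$. Assume that $\nu<1/2$, or that $\nu=1/2$ and {\rm
(D)} holds. Then every local solution in $B^l$, $l\ge0$, has a mean
limit at the origin and satisfies
\begin{equation}\label{west}
N_k\le CN_l\exp\Big(-c\sum_{l<j\le k}\gamma_j\Big),\qquad k\ge l.
\end{equation}
The origin is regular for (\ref{sys}) if and only if the Wiener
integral (\ref{wiener}) diverges.
\end{theorem}

\noindent{\it Proof.} We first introduce the pressure. Let $j\ge1$
and let $u$ be a local solution in $B^{j-1}$. There is $p\in
L^2(B^j)$, vanishing on $K$, such that $\dv u+\kappa p=0$ and the
matrix $\Sigma=\nabla u-pI$ satisfies
\begin{eqnarray}
&&\int\Sigma:\nabla v\,dx=0\qquad\mbox{for all }v\in H^1_0(D\cap B^j),
\label{weak}\\
&&2^{j(n-2)}\int_{B^j}|\Sigma|^2dx\le CE_{j-1}.\label{press}
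\end{eqnarray}
For $\kappa>0$ take $p=-\kappa^{-1}\dv u$. For $\kappa=0$, let
$\tilde v$ be the field given by (D) for $\varphi=\dv v$. Then
$v-\tilde v\in H(D\cap B^{j-1})$, so that
$$\Big|\int\nabla u:\nabla v\,dx\Big|\le
A\|\nabla u\|_{L^2(B^{j-1})}\|\dv v\|_{L^2},$$
and $p$ is provided by the Hahn--Banach theorem. In this case $p$ may
depend on $j$, which will not matter.

By (\ref{star}) the compact sets $K_j=(2^jK)\cap\overline{B_1}$,
$j\ge1$, decrease. Their intersection $K_\infty$ is a closed cone
truncated by $\overline{B_1}$, and $\gamma_j=\cp K_j$ decreases to
$\gamma_\infty=\cp K_\infty$. We shall need two more quantities,
$$O_j^2=2^{jn}\int_{B^j}|u-b_j|^2dx,\qquad
J_j^2=2^{jn}\int_{B^j}|r\partial_ru|^2dx.$$
Both are at most $CE_j$. The next two lemmas show that they are much
smaller than the energy at nearby scales if $\gamma_\infty=0$.

\begin{lemma}\label{lblow}
There are $C_1,c_1>0$ with the following property. For every $m\ge2$
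there is $l(m)$ such that, for $j\ge l(m)$, every local solution in
$B^j$ satisfies
\begin{eqnarray}
N_{j+m}&\le&C_1\exp(-c_1\gamma_\infty m)\,N_j,\label{bl1}\\
O_{j+m}&\le&C_12^{-m}E_j^{1/2}\qquad\mbox{if }\gamma_\infty=0.
\label{bl2}
\end{eqnarray}
\end{lemma}

\noindent{\it Proof of the lemma.} Consider any sequence of local
solutions in balls $B^{j_i}$, $j_i\to\infty$. Rescale them to local
solutions $u_i$ in $B_1$ relative to the sets $K_{j_i}$, and let
$\Sigma_i$ be the corresponding matrices on $B^1$.

Normalize first by $N_0(u_i)=1$. Along a subsequence, $u_i\to u$
weakly in $H^1(B^1)$ and strongly in $L^2(B^1)$, and
$\Sigma_i\to\Sigma$ weakly in $L^2(B^1)$. The limit $u$ vanishes
quasi-everywhere on $K_\infty$. A compact subset of $B^1\setminus
K_\infty$ does not meet $K_{j_i}$ for large $i$, so (\ref{weak})
holds in the limit for all $v\in H^1_0(B^1\setminus K_\infty)$. Thus
$u$ is a local solution in $B^1$ relative to $K_\infty$. Testing with
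$\eta_1u_i$ and $\eta_1u$ we get
\begin{eqnarray*}
\int\eta_1q(u_i)\,dx&=&-\int\Sigma_i:(u_i\otimes\nabla\eta_1)\,dx\\
&\to&-\int\Sigma:(u\otimes\nabla\eta_1)\,dx=\int\eta_1q(u)\,dx.
\end{eqnarray*}
Hence the convergence is strong in $H^1(B^2)$. Since $K_\infty$ is
star-shaped, Theorem \ref{tcomp} applies to $u$ and gives
$$\lim N_m(u_i)=N_m(u)\le C\exp(-c\gamma_\infty m).$$
As the sequence was arbitrary, (\ref{bl1}) follows with $C_1=2C$.

Now let $\gamma_\infty=0$ and normalize by $E_0(u_i)=1$. A
subsequence of $u_i-b_0(u_i)$ converges in $L^2(B^1)$ and weakly in
$H^1(B^1)$ to a field $u$. As before, the limit satisfies
(\ref{weak}) for $v\in H^1_0(B^1\setminus K_\infty)$, and this space
is now all of $H^1_0(B^1)$. So $u$ is biharmonic in $B^1$, and
$|\nabla u|\le C$ on $B^2$. Therefore $\lim O_m(u_i)=O_m(u)\le
C2^{-m}$, which gives (\ref{bl2}).\qed

The following lemma uses one-sided difference quotients in the manner
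of Savar\'e \cite{Sa}, with dilations in place of translations.

\begin{lemma}\label{lrad}
Let $j\ge2$ and let $u$ be a local solution in $B^{j-2}$. Then
\begin{equation}\label{rad}
J_j\le Ch^{1/2}E_{j-2}^{1/2}+Ch^{-1}O_{j-1},\qquad 0<h\le1/4.
\end{equation}
\end{lemma}

\noindent{\it Proof of the lemma.} Rescale so that $B^j$ has radius
one. Let $\theta\ge0$ be a smooth cut-off equal to one on $B^j$ and
supported in $\frac32B^j$, and put $u^h(x)=u(x\exp h)$. By
(\ref{star}), $u^h$ vanishes on $K\cap\frac32B^j$. Thus
$\theta(u^h-u)$ can be used in (\ref{weak}), taken in the ball
$B^{j-1}$. Since
$$q(u^h-u)=q(u^h)-q(u)-2\Sigma:\nabla(u^h-u),$$
we obtain
\begin{eqnarray*}
\int\theta\,q(u^h-u)\,dx&=&\int\theta\big(q(u^h)-q(u)\big)\,dx\\
&&+\,2\int\Sigma:\big((u^h-u)\otimes\nabla\theta\big)\,dx.
\end{eqnarray*}
A change of variables bounds the first term on the right by
$ChE_{j-1}$. The second is at most $ChE_{j-2}$, by (\ref{press}) and
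the formula $u^h-u=\int_0^hr\partial_ru^t\,dt$. Hence
$\|\nabla(u^h-u)\|_{L^2(B^j)}^2\le ChE_{j-2}$. It remains to take
$L^2(B^j)$ norms in the identity
$$r\partial_ru=\frac1h\int_0^hr\partial_r(u-u^t)\,dt
+\frac{(u^h-b_{j-1})-(u-b_{j-1})}h.$$
\qed

For a radial function $W$ put
$$Q_W=\zeta_W\,q(u)-\beta^{-1}rW'\,\Big|\sum_i\omega_i\nabla u_i\Big|^2.$$
This expression is linear in $W$, and $Q_W\ge r^{2-n}q(u)$ on any
open set where $W=r^{2-n}$.

\begin{lemma}\label{lstep}
Let $j\ge1$ and let $u$ be a local solution in $B^{j-1}$. Then
\begin{eqnarray}
&&|b_{j+1}-b_j|^2\le C\gamma_jE_{j-1},\label{incr}\\
&&\Big|\int Q_{W_j}dx+\frac\mu2\big(|b_{j+1}|^2-|b_j|^2\big)\Big|
\nonumber\\
&&\qquad\le CE_{j-1}^{1/2}(O_j+J_j)+C\gamma_jE_{j-1}.\label{step}
\end{eqnarray}
\end{lemma}

\noindent{\it Proof of the lemma.} Write $Z=Z_{W_j}$. By (\ref{Z})
and (\ref{mean}), for every constant $e$,
\begin{equation}\label{s1}
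\int\Sigma:\nabla(Ze)\,dx=a(u,Ze)=\mu\,e\cdot(b_{j+1}-b_j).
\end{equation}
Let $\phi$ be the equilibrium potential of $K\cap\overline{B^j}$.
Using $(1-\phi)Ze$ in (\ref{weak}), we may replace $Ze$ by $\phi Ze$
on the left of (\ref{s1}). By Hardy's inequality,
$$\int|\nabla(\phi Ze)|^2dx\le C2^{j(n-2)}\gamma_j|e|^2.$$
Together with (\ref{press}) this gives (\ref{incr}).

Now use $v=Zu$ in (\ref{weak}). We get
\begin{eqnarray*}
0&=&\int\Sigma:(Z\nabla u)\,dx+\int\Sigma:\nabla(Zb_j)\,dx\\
&&+\sum_{i,k,s}\int\Sigma_{ik}\,\partial_kZ_{is}\,(u-b_j)_s\,dx.
\end{eqnarray*}
The first integrand equals
$Q_{W_j}+\beta^{-1}W_j'\,p\,\omega\cdot r\partial_ru$. Since
$|W_j'|+|\nabla Z|\le C2^{j(n-1)}$, the term containing $p$ and the
last integral are together bounded by $CE_{j-1}^{1/2}(J_j+O_j)$. By
(\ref{s1}) the middle integral is
$$\frac\mu2\big(|b_{j+1}|^2-|b_j|^2-|b_{j+1}-b_j|^2\big),$$
and (\ref{step}) follows from (\ref{incr}).\qed

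\begin{lemma}\label{lkato}
Every local solution in $B^l$, $l\ge0$, satisfies
\begin{equation}\label{kato}
\sum_{j\ge l}E_j\le CN_l^2.
\end{equation}
\end{lemma}

\noindent{\it Proof of the lemma.} As $E_j\le N_j^2$ and $N_{j+1}\le
CN_j$, it suffices to consider $l$ larger than a fixed number. If
$\gamma_\infty>0$, then (\ref{bl1}) with a suitable $m$ gives
$N_{j+m}\le N_j/2$ for all large $j$, and (\ref{kato}) follows.

Suppose that $\gamma_\infty=0$, and let $\varepsilon>0$. Choose first
$h$ small in (\ref{rad}), then $m$ large in (\ref{bl2}), and then $l$
large. For $j\ge l'=l+m+1$ the right side of (\ref{step}) is then at
most
$$\varepsilon\,(E_{j-1}+E_{j-2}+E_{j-m}+E_{j-m-1}).$$
Sum (\ref{step}) over $l'\le j<k$ and put $S_k=\sum_{j=l}^kE_j$. The
functions $W_j$ add up to $(\eta_{l'}-\eta_k)r^{2-n}$, which equals
$r^{2-n}$ on $B^{l'+1}\setminus B^k$. Discarding the nonnegative term
$|b_k|^2$, we find
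$$\int_{B^{l'+1}\setminus B^k}q(u)\,r^{2-n}dx\le
CN_{l'}^2+CE_k+4\varepsilon S_k.$$
On the other hand,
$$\sum_{j=l'+1}^kE_j\le
C\int_{B^{l'+1}\setminus B^k}q(u)\,r^{2-n}dx+CE_k.$$
The constants in these two inequalities do not depend on
$\varepsilon$. We fix $\varepsilon$ small enough to absorb the term
$\varepsilon S_k$. This also fixes $m$, and we arrive at
$$S_k\le C_2N_l^2+C_3(S_k-S_{k-1}),\qquad k>l',$$
with some $C_3>1$. Equivalently,
$$S_k-C_2N_l^2\ge\frac{C_3}{C_3-1}\big(S_{k-1}-C_2N_l^2\big).$$
If $S_k>C_2N_l^2$ for some $k\ge l'$, then $S_k$ grows exponentially.
But $C_1$ in (\ref{bl1}) is independent of $m$, so $N_k=O(2^{\delta
k})$ for every $\delta>0$. This contradiction proves
(\ref{kato}).\qed

\noindent{\it End of the proof of Theorem \ref{main}.} Since
$\int|Q_{W_j}|\,dx\le CE_j$, (\ref{step}) implies
$\big||b_{j+1}|^2-|b_j|^2\big|\le CE_{j-1}$. By (\ref{poin}) and
(\ref{kato}), for $k>l$,
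$$N_k^2\le C(|b_k|^2+E_k)\le
C\Big(|b_{l+1}|^2+\sum_{j\ge l}E_j\Big)\le CN_l^2.$$
The same holds with any $j\ge l$ in place of $l$. So (\ref{hyp}) is
satisfied, and Lemma \ref{liter} gives (\ref{west}).

If $\sum\gamma_j=\infty$, it follows that every local solution has
mean limit zero. For $f\in C_0^\infty(D)$ the solution of (\ref{sys})
is a local solution in some $B^l$, so the origin is regular.

Assume from now on that $\sum\gamma_j<\infty$. By (\ref{incr}),
(\ref{kato}) and the Cauchy--Schwarz inequality, the sequence $b_j$
converges. By (\ref{poin}) its limit is the mean limit $u(0)$.
Moreover, for every constant $e$,
\begin{equation}\label{lim}
|u(0)-e|\le CN_l(u-e)+C\Big(\sum_{j>l}\gamma_j\Big)^{1/2}N_l(u).
\end{equation}

We construct a solution with nonzero limit. Let $|e|=1$, let $l\ge2$,
and let $\phi$ be the equilibrium potential of
$K\cap\overline{B^{l-1}}$. The smooth field $\tilde
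e=\Cut_{\eta_{l-1}}e$ is divergence free, supported in $B^{l-1}$, and
equal to $e$ on $B^l$. Put
$$u_0=(1-\phi)\tilde e+v_0.$$
Here $v_0=0$ if $\kappa>0$. If $\kappa=0$, then $v_0$ is given by (D)
for $\varphi=\tilde e\cdot\nabla\phi$, a function that has zero
integral and vanishes almost everywhere on $K$. In both cases $u_0\in
H(D)$ and $N_l(u_0-e)^2\le C\gamma_{l-1}$.

Let ${\cal N}$ be the orthogonal complement of $H(D\cap B^l)$ in
$H(D)$. Its elements are local solutions in $B^l$. Let $u$ be the
projection of $u_0$ onto ${\cal N}$. For $v\in H(D\cap B^l)$ we have
$a(u_0-u,v)=a(u_0-e,v)$. Taking $v=u_0-u$ we obtain $N_l(u-e)^2\le
C\gamma_{l-1}$. By (\ref{lim}), $u(0)\ne0$ if $l$ is large enough. We
fix such an $l$.

Thus the mean limit is a nonzero linear functional on ${\cal N}$, and
it is bounded by (\ref{lim}) with $e=0$. The solutions of (\ref{sys})
with $f\in C_0^\infty(D\setminus\overline{B^l})$ are dense in ${\cal
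N}$. Indeed, a field of $H(D)$ that is orthogonal to all of them
vanishes outside $B^l$, and so lies in $H(D\cap B^l)$. Hence one of
these solutions has a nonzero mean limit, and the origin is not
regular.\qed

\section{Spines and convex obstacles}

Write $x=(x',x_n)$ and suppose that, near the origin,
\begin{equation}\label{spine}
K=\{x:\ x_n\ge0,\ |x'|\le g(x_n)\}.
\end{equation}
Here $g$ is continuous and positive for $s>0$, and $g(s)/s$ is
nondecreasing and tends to zero as $s\to0$. It is classical (see
\cite{IM}) that for this set (\ref{wiener}) is equivalent to
\begin{equation}\label{im}
\int_0\frac{ds}{s\log(s/g(s))}=\infty\quad(n=3),\qquad
\int_0\Big(\frac{g(s)}s\Big)^{n-3}\frac{ds}s=\infty\quad(n\ge4).
\end{equation}

\begin{theorem}\label{tspine}
For every $\nu\le1/2$, the tip of the spine (\ref{spine}) is regular
if and only if (\ref{im}) holds. Suppose in addition that $g$ is of
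class $C^2$ for $s>0$, with $sg'(s)+s^2|g''(s)|\le Mg(s)$. Then
(\ref{im}) holds if and only if, for every $f\in C_0^\infty(D)$, the
solution of (\ref{sys}) satisfies $u(x)\to0$ as $x\to0$, $x\in D$.
\end{theorem}

\noindent{\it Proof.} Monotonicity of $g(s)/s$ gives (\ref{star}).
For small $\rho$, the sets $\{|x'|<\rho,\ |x_n|<\rho\}\setminus K$
are John domains with a uniform constant. Indeed, $g$ is increasing,
so the distance to $K$ grows linearly when a point moves away from
the axis and downwards at the same rate. On a John domain the
divergence has a right inverse from functions in $L^2$ with zero mean
to $H^1_0$, with norm controlled by the John constant \cite{ADM}.
Hence (D) holds, and the first assertion follows from Theorem
\ref{main}.

For the second assertion it suffices to show that $N_j\to0$ implies
$u(x)\to0$. Fix $\delta=1/(8M+8)$. Outside the cone $|x'|<\delta x_n$
this follows from interior estimates for biharmonic functions. Let
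$x\in D$ lie in this cone, and put $s=x_n$ and $y=(0,s)$. For
$|t|<s/(M+1)$ the function $\tau\mapsto g(s+\tau t)/\tau$ decreases
on $(0,1]$. Therefore $K\cap B(y,s/(M+1))$ is star-shaped with
respect to $y$.

We apply Theorem \ref{tcomp} with center $y$. It bounds the
scale-invariant $H^1$ norm of $u$ on $B(y,4|x'|)$ by $CN_j$, where
$2s\le2^{-j}<4s$. If $|x'|\ge2g(s)$, the distance from $x$ to $K$ is
comparable to $|x'|$, and the interior estimate gives $|u(x)|\le
CN_j$. If $|x'|<2g(s)$, we dilate by $1/g(s)$. The part of the
boundary in this ball becomes uniformly $C^2$, and the same bound
follows from the standard local boundary estimates (see \cite[Chapter
IV]{G} for the Stokes system).\qed

Finally, let $K$ be a compact convex set with nonempty interior, let
$D=\R^n\setminus K$, and let $0\le\nu\le1/2$. Consider the system
(\ref{sys}) with $f=0$, nontangential boundary values $\psi$, and
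decay at infinity. Denote by $u^*$ the nontangential maximal function
of $u$, and by ${\cal M}$ the Hardy--Littlewood maximal operator on
$\partial K$. We use three known facts about Lipschitz boundaries.
The first two are contained in \cite{DKV}, \cite{FKV}, \cite{MW}, and
the third is the boundary Caccioppoli inequality (see \cite{GM},
\cite{Sh1}).
\begin{itemize}
\item[(i)] For $\psi\in L^2(\partial K)$ there is a unique solution
with $u^*\in L^2(\partial K)$, and $\|u^*\|_{L^2}\le
C\|\psi\|_{L^2}$.
\item[(ii)] If $\psi$ is Lipschitz, then $\nabla u$ and $p$ are
square integrable up to the boundary, and $u$ has trace $\psi$.
\item[(iii)] If such a $\psi$ vanishes on $\partial K\cap
B(x_0,2\rho)$, where $x_0\in\partial K$ and $\rho\le{\rm diam}\,K$,
then
$$\int_{D\cap B(x_0,\rho)}|\nabla u|^2dx\le
C\rho^{-2}\int_{D\cap B(x_0,2\rho)}|u|^2dx.$$
\end{itemize}

\begin{theorem}\label{tconvex}
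In any dimension $n\ge3$ we have $u^*\le C({\cal M}|\psi|^2)^{1/2}$
on $\partial K$. Consequently
$$\|u^*\|_{L^p(\partial K)}\le C_p\|\psi\|_{L^p(\partial K)},\qquad
2\le p\le\infty,$$
and in particular $\sup_D|u|\le C\|\psi\|_{L^\infty(\partial K)}$.
\end{theorem}

\noindent{\it Proof.} Let $x\in D$, let $x_0$ be the nearest point of
$K$, and put $d=|x-x_0|$. If $d\ge{\rm diam}\,K$, then $|u(x)|\le
C\|\psi\|_{L^2}$ by (i). Otherwise put $\rho_j=2^{j+3}d$. We claim
that, for some $\alpha>0$ depending only on $K$,
\begin{equation}\label{conv}
|u(x)|\le C\sum_{j\ge0}2^{-\alpha j}\rho_j^{(1-n)/2}
\|\psi\|_{L^2(\partial K\cap B(x_0,8\rho_j))}.
\end{equation}

By (i) we may assume that $\psi$ is Lipschitz. With a smooth
partition of unity write $\psi$ as a finite sum $\sum\psi_j$, where
$|\psi_j|\le|\psi|$, $\psi_j$ is supported in $B(x_0,8\rho_j)$, and
$\psi_j=0$ in $B(x_0,2\rho_j)$ for $j\ge1$. Let $u_j$ be the solution
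with data $\psi_j$. By (i),
$$\rho_j^{-n}\int_{D\cap B(x_0,2\rho_j)}|u_j|^2dx\le
C\rho_j^{1-n}\|\psi_j\|_{L^2}^2.$$
For $j=0$ the interior estimate now bounds $|u_0(x)|$ by the
corresponding term of (\ref{conv}).

For $j\ge1$, (ii) shows that $u_j$, extended by zero, is a local
solution in $B(x_0,\rho_j)$. By (iii) its scale-invariant $H^1$ norm
there is at most $C\rho_j^{(1-n)/2}\|\psi_j\|_{L^2}$. The convex set
$K$ is star-shaped with respect to $x_0$, and
$\cp(K\cap\overline{B(x_0,\rho)})\ge c\rho^{n-2}$ for $\rho\le{\rm
diam}\,K$. Thus Theorem \ref{tcomp} gains the factor $2^{-\alpha j}$
in passing from $B(x_0,\rho_j)$ to $B(x_0,2d)$. The interior estimate
then proves (\ref{conv}).

If $x$ lies in the approach region of $\xi\in\partial K$, then
$|\xi-x_0|\le Cd$, and the right side of (\ref{conv}) is at most
$C({\cal M}|\psi|^2(\xi))^{1/2}$. The $L^p$ estimate follows from the
maximal theorem for $p>2$ and from (i) for $p=2$.\qed

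\end{document}
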